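\documentclass{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb, amsfonts, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\LNalt}{\mathop{\rm LN_{alt}}\nolimits}
\newcommand{\Endo}{\mathop{\rm End}\nolimits}
\newcommand{\Hom}{\mathop{\rm Hom}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Gr}{\mathop{\rm Gr}\nolimits}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title[Enveloping algebras of simple Lie triple systems]{Ideals in the enveloping algebras of simple Lie triple systems of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
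\subjclass[2020]{17A40, 17D99, 17C50, 20N05}

\begin{document}

\begin{abstract}
Mostovoy and P\'erez-Izquierdo conjectured that the non-associative universal enveloping algebra of a simple Lie triple system has no proper ideal other than the augmentation ideal. This was known for finite-dimensional central simple systems. We settle the conjecture in characteristic zero with no restriction on the dimension: it holds if and only if the system is central, and in that case it holds even for right ideals.

We also show that, in any unital algebra enveloping a Lie triple system, each simple quotient of the system gives rise to a linearly independent family of Poincar\'e--Birkhoff--Witt monomials.
\end{abstract}

\maketitle

\section{Introduction.}

The tangent space at a point of a symmetric space carries a trilinear bracket, which comes from the curvature. It satisfies
\begin{gather*}
[a,a,b]=0,\qquad [a,b,c]+[b,c,a]+[c,a,b]=0,\\
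[x,y,[a,b,c]]=[[x,y,a],b,c]+[a,[x,y,b],c]+[a,b,[x,y,c]],
\end{gather*}
and a vector space with such a bracket is called a {\em Lie triple system}. These systems are to local Bruck loops what Lie algebras are to local Lie groups. Throughout the paper the base field $F$ has characteristic zero, and nothing is assumed to be finite-dimensional unless we say so.

Lie triple systems also occur inside non-associative algebras. For a unital algebra $A$, with associator $(x,y,z)=(xy)z-x(yz)$, the space
\[
\LNalt(A)=\{a\in A \mid (a,y,z)=-(y,a,z)\ \text{for all } y,z\in A\}
\]
is a Lie triple system under $[a,b,c]=a(bc)-b(ac)-c(ab)+c(ba)$. Every Lie triple system $V$ has a {\em universal enveloping algebra} $U(V)$, which is universal for the homomorphisms $V\to\LNalt(A)$ whose image consists of pairwise commuting elements. It has a Poincar\'e--Birkhoff--Witt filtration, and the associated graded algebra is the symmetric algebra $\Sym(V)$; see \cite{P1,MP}. The ideal generated by $V$ has codimension one and is called the {\em augmentation ideal}.

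\medskip

Our starting point is the failure of Ado's Theorem in this setting. Mostovoy and P\'erez-Izquierdo \cite[Theorem 2]{MP} proved that a subsystem of $\LNalt(A)$ with commuting elements must be nilpotent when $A$ is finite-dimensional. (The nilpotent case was later studied in \cite{MPS}.) They expected much more to be true. Call an ideal {\em proper} if it is neither zero nor the whole algebra.

\begin{conj}[{\cite[Conjecture 3]{MP}}]\label{conj}
If $V$ is a simple Lie triple system, then $U(V)$ has exactly one proper ideal, namely the augmentation ideal.
\end{conj}

P\'erez-Izquierdo \cite{P2} proved this, for right ideals as well, when $V$ is finite-dimensional and central simple. His argument uses the Killing form and highest weights to show that every non-zero right ideal has finite codimension. These tools are not available in infinite dimension, and we know of no earlier result there.

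Recall that the {\em centroid} of $V$ consists of the linear maps that commute with all the operators $c\mapsto[c,a,b]$. For a simple system it is a field, and $V$ is {\em central} if this field is $F$. We prove the following.

\begin{thm}\label{main.thm}
For a simple Lie triple system $V$ of arbitrary dimension the following are equivalent:
\begin{itemize}
\item[i)] $V$ is central;
\item[ii)] the augmentation ideal is the only proper ideal of $U(V)$;
\item[iii)] the augmentation ideal is the only proper right ideal of $U(V)$.
\end{itemize}
\end{thm}

The necessity of i) is easy; the substance of the theorem is that i) implies iii). Left ideals behave differently already in finite dimension \cite{P2}.

The same method applies to systems that are not simple, and to arbitrary algebras enveloping them.

\begin{thm}\label{pbw.thm}
Let $A$ be a unital algebra and $V$ a subsystem of $\LNalt(A)$ whose elements commute with each other. Let $S$ be a simple quotient of $V$, with centroid $\Gamma$. If the images of $v_1,\dots,v_k\in V$ in $S$ are linearly independent over $\Gamma$, then the monomials
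\[
v_{i_1}(v_{i_2}(\cdots(v_{i_{n-1}}v_{i_n})\cdots)),\qquad i_1\le\dots\le i_n,\quad n\ge0,
\]
are linearly independent in $A$. In particular, if $V$ is central simple, the unital subalgebra that it generates is $U(V)$.
\end{thm}

For a finite-dimensional non-solvable $V$, the theorem of \cite{MP} says that $A$ is infinite-dimensional. Theorem~\ref{pbw.thm} says that $A$ grows at least as fast as a polynomial ring in $\dim_\Gamma S$ variables. The enveloping algebra of $S$ over $\Gamma$ shows that $\Gamma$ cannot be replaced by $F$ in the statement. We add nothing to \cite{MP} for solvable systems.

\medskip

Besides the basic properties of $U(V)$ in \cite{MP} and the finite-dimensional structure theory of \cite{Lis}, we rely on four published results. For the terminology of Jordan pairs see \cite{Loos}.
\begin{itemize}
\item[(A)] An element $s$ of a Lie algebra is a {\em sandwich} if $(\ad s)^2=0$. A Lie algebra generated by finitely many sandwiches is nilpotent \cite{KZ}.
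\item[(B)] If $V$ is a simple Lie triple system and $0\ne x\in V$, then $[V,x,x]\neq0$ \cite{GGN}.
\item[(C)] If a Jordan pair $(P,M)$ is prime and nondegenerate, then $\{m\,P\,m'\}\ne0$ for all non-zero $m,m'\in M$ \cite{GG}.
\item[(D)] If $S$ is a finite-dimensional simple Lie triple system over an algebraically closed field, the maps $c\mapsto[c,a,b]$ generate $\Endo(S)$ as a Lie algebra \cite[Theorem 2.2]{P2}.
\end{itemize}

\medskip

Section~\ref{operators.sec} is preparatory: it finds operators that preserve the leading terms of a right ideal. In Section~\ref{jordan.sec} we attach a Jordan pair to a simple system and prove that it is prime and nondegenerate. This pair is used in Section~\ref{quadratic.sec} to show that every non-zero invariant space of symmetric $2$-tensors contains a tensor of rank one. Both theorems are proved in Section~\ref{ideals.sec}.

A word on notation. We abbreviate ``Lie triple system'' to ``L.t.s.''. The left and right multiplications by $x$ in $U(V)$ are $L_x$ and $R_x$. The Lie envelope of $V$ is $\g=\kk\oplus V$, where $\kk\subseteq\Endo(V)$ is spanned by the maps $D_{a,b}=[a,b]\colon c\mapsto[a,b,c]$. For $a\in V$ we write $\ad a=a^++a^-$, where $a^+$ sends $\kk$ to $V$ and kills $V$, while $a^-$ sends $V$ to $\kk$ and kills $\kk$. Thus $a^+b^-c=[c,b,a]$ for $c\in V$. We put
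\[
E_a=a^+a^-|_V,\qquad Q_a(x)=E_xa=[a,x,x].
\]
A product of spaces of operators means the linear span of the products.

\section{Some operators on the enveloping algebra of a L.t.s.}\label{operators.sec}

In this section $V$ is an arbitrary L.t.s. We identify $U(V)$ with $\Sym(V)$ as a filtered vector space, by matching the powers $x^n$ of each $x\in V$. The commutative product is denoted by $\bullet$, and $e^x=\sum x^n/n!$ is treated as a formal series.

A {\em vector field} is a formal sum $\xi=\xi_0+\xi_1+\cdots$, where $\xi_j\colon V\to V$ is a homogeneous polynomial map of degree $j$. It defines an operator $\widehat\xi$ on $\Sym(V)$ by
\[
\widehat\xi(e^x)=\xi(x)\bullet e^x .
\]
The operator $\widehat{\xi_j}$ has degree $1-j$. If $T$ is linear, $\widehat T$ is the derivation that extends $T$. Also,
\begin{equation}\label{Q.eq}
\widehat{Q_a}(x^n)=n(n-1)\,[a,x,x]\bullet x^{n-2}.
\end{equation}
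The commutator of $\widehat\xi$ and $\widehat\eta$ corresponds to the field $[\xi,\eta]=\partial_\eta\xi-\partial_\xi\eta$, where $\partial$ is the directional derivative.

\begin{lem}\label{fields.lem}
For $a\in V$ we have $L_a=\widehat{\lambda_a}$ and $R_a=\widehat{\rho_a}$, where, with $X=\ad x$,
\begin{align*}
\lambda_a(x)&=(X\coth X)\,a=a+\tfrac13X^2a-\tfrac1{45}X^4a+\cdots,\\
\rho_a(x)&=(X/\sinh X)\,a=a-\tfrac16X^2a+\tfrac7{360}X^4a+\cdots.
\end{align*}
\end{lem}
\begin{proof}
By \cite[Lemmas 4 and 6]{MP}, $L_{x^n}=L_x^n$ and $[L_a,L_b]$ is a derivation of $U(V)$; this derivation extends $D_{a,b}$. Hence $(\ad L_x)^{2k}L_v=L_{X^{2k}v}$, while $(\ad L_x)^{2k+1}L_v$ kills $1$. Differentiating $e^{x+\eps v}=e^{L_x+\eps L_v}1$ at $\eps=0$ gives
\[
v\bullet e^x=e^{L_x}\Bigl(\frac{1-e^{-\ad L_x}}{\ad L_x}L_v\Bigr)1=e^{L_x}\Bigl(\frac{\sinh X}{X}\,v\Bigr).
\]
It remains to compare this with $e^xa=e^{L_x}a$ and $ae^x=e^{L_x}(e^{-\ad L_x}L_a)1=e^{L_x}((\cosh X)a)$.
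\end{proof}

Call a subspace of $\Sym(V)$ {\em invariant} if it is stable under $\widehat{D_{a,b}}$, $\widehat{E_a}$ and $\widehat{E_a^2}$ for all $a,b\in V$. By linearisation, it is then stable under the derivations induced by all the maps $a^+b^-$.

For a right ideal $I$, let $\Gr I\subseteq\Sym(V)$ be the space spanned by its leading terms. Its stability under the derivations induced by $a^+b^-$ was observed in \cite{P2}, and the operator \eqref{Q.eq} appears in \cite[Lemma 24]{MP}. We need somewhat more.

\begin{lem}\label{gr.lem}
Let $I$ be a right ideal of $U(V)$. Then $\Gr I$ is an invariant ideal of $\Sym(V)$, and it is stable under $\widehat{Q_c}$ for every $c\in[V,V,V]$. Moreover, if $v\in V\cap(I+F1)$, then $[V,V,v]\subseteq I$.
\end{lem}
\begin{proof}
Let $\mathfrak r$ be the Lie algebra of the fields whose operators lie in the algebra generated by all the $R_z$, $z\in U(V)$. It contains the $\rho_a$. The identity $(a,y,z)=-(y,a,z)$ can be written as $[R_z,L_a]=R_{az}-R_zR_a$, so $[\mathfrak r,\lambda_a]\subseteq\mathfrak r$. If $\xi\in\mathfrak r$ has no terms of degree less than $j$, then $\Gr I$ is stable under $\widehat{\xi_j}$. Taking $\xi=\rho_a$ shows that $\Gr I$ is an ideal.

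By the Jacobi identity, $\partial_bQ_a-\partial_aQ_b=3D_{a,b}$. Hence $\delta=-2[\rho_a,\rho_b]\in\mathfrak r$ is equal to $D_{a,b}$ plus terms of degree at least $3$. This gives the stability under $\widehat{D_{a,b}}$. It also gives the last assertion, since $\widehat\delta(1)=0$ and $\widehat\delta(v)=[a,b,v]$.

The field $\lambda_c-\rho_c$ starts with $\frac12Q_c$. As $D_{a,b}$ is a derivation of $V$, the field $[\delta,\lambda_c-\rho_c]\in\mathfrak r$ starts with $\frac12Q_{[a,b,c]}$.

Finally, fix $a$ and put $E=E_a$. For $x=sa+v$ and $k\ge1$ we have $X^{2k}a=-s^{2k-1}E^kv+O(v^2)$. Thus both $\lambda_a$ and $\rho_a$ are fields of the form
\[
\xi(sa+v)=\alpha_\xi a+p_\xi(s)v+O(v^2),
\]
where $\alpha_\xi$ is a scalar and $p_\xi$ is a power series whose coefficients are polynomials in $E$. These coefficients commute, so for any such $\xi$
\[
[\xi,\lambda_a](sa+v)=\bigl(p_\xi'(s)-\alpha_\xi\, p_{\lambda_a}'(s)\bigr)v+O(v^2).
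\]
Now $p_{\rho_a}-p_{\lambda_a}=\frac12sE-\frac1{24}s^3E^2+\cdots$. Setting $s=0$, we see that $[\rho_a,\lambda_a]$ starts with $\frac12E$ and that $[[[\rho_a,\lambda_a],\lambda_a],\lambda_a]$ starts with $-\frac14E^2$.
\end{proof}

\section{The Jordan pair of a simple L.t.s.}\label{jordan.sec}

From here until the proofs of the two theorems, $V$ is simple. In other words, $[V,V,V]\neq0$ and $V$ is irreducible under the unital algebra $B\subseteq\Endo(V)$ generated by the maps $a^+b^-$. Note that $a^-\neq0$ for $a\ne0$, and that $\g$ has no proper graded ideals.

Let $P$ and $M$ be the smallest subspaces of $\Endo(\g)$ that contain all the $a^+$ and all the $a^-$, respectively, and satisfy
\[
wmw\in P,\qquad mwm\in M\qquad\text{for all } w\in P,\ m\in M.
\]
They form a Jordan pair with the product $\{xyz\}=xyz+zyx$. We have $PP=MM=0$, $[[w,m],p]=\{wmp\}$ and $[[w,m],d]=-\{mwd\}$ for $w,p\in P$ and $m,d\in M$. Therefore $\mathfrak J=M\oplus[P,M]\oplus P$ is a Lie algebra. So is $\HH=PM$, regarded as a subspace of $\Endo(V)$:
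\begin{equation}\label{bracket.eq}
[wm,pd]=\{wmp\}d-p\{mwd\}.
\end{equation}

An element $m\in M$ is an {\em absolute zero divisor} if $mPm=0$, and similarly for $P$. The pair is {\em nondegenerate} if it has no non-zero absolute zero divisors. The next proof is modelled on Skosyrskii's theorem about the locally nilpotent radical of a special Jordan algebra \cite[Chapter 4]{ZSSS}. The count in its first case is of the kind used for differentiably simple rings \cite{Pos}.

\begin{prop}\label{nondeg.prop}
The pair $(P,M)$ is nondegenerate.
\end{prop}
\begin{proof}
Let $\Sigma$ be the set of all $s\in\mathfrak J$ with $s^2=0$ and $s\mathfrak Js=0$. It contains the absolute zero divisors. It is stable under conjugation by $1+\eps z$ for $z\in P\cup M$ and $\eps\in F$, so its span is an ideal of $\mathfrak J$. The intersections $P_0$ and $M_0$ of this span with $P$ and $M$ form an ideal of the pair. Suppose that this ideal is non-zero.

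By \eqref{bracket.eq}, the spaces $P_0M$, $PM_0$ and $\cc=P_0M_0$ are ideals of $\HH$, and at least one of the first two is non-zero. Let $\mathcal A$ be the non-unital associative algebra generated by $P_0M+PM_0$.

Every element of $\mathcal A$ is locally nilpotent on $V$. Indeed, $wm$ is the restriction of $[w,m]$ to $V$, so the generators of $\mathcal A$ are restrictions of linear combinations of elements of $\Sigma$. Form the semidirect product of $\mathfrak J$ with the abelian ideal given by its module $\g$. There the elements of $\Sigma$ and all the vectors of $\g$ are sandwiches. By (A), a given vector is killed by all sufficiently long products of elements from a given finite subset of $\Sigma$.

On the other hand, let $\mathfrak d$ be a non-zero ideal of $\HH$ and $0\neq v\in V$. The space $\mathfrak dBv=\mathfrak dV$ is non-zero and $\HH$-stable, so it equals $V$. Hence
\[
\Lambda v=v\qquad\text{for some}\quad \Lambda=\sum_j\delta_jW_j .
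\]
Here $\delta_j\in\mathfrak d$, and each $W_j$ is a product of at most $\ell$ operators $a^+b^-$ with $a,b$ in a finite set $Z\subset V$; we take $\ell\ge1$. We shall choose $\mathfrak d$ so that some power of $\Lambda$ lies in $\mathcal A$. This is the desired contradiction.

\smallskip
{\em Case $\cc=0$.} Suppose that $P_0M\ne0$, and take $\mathfrak d=P_0M$ and $\delta_j=p_jm_j$. In $\Lambda^n$ move all the $W_j$ to the right by means of \eqref{bracket.eq}. The result is a linear combination of terms $(p'_1m'_1)\cdots(p'_nm'_n)W$ with $p_i'\in P_0$. Each $m'_i$ is obtained from some $m_j$ by applying $k_i$ of the maps $m\mapsto\{b^-a^+m\}$ with $a,b\in Z$, and $\sum k_i\le n\ell$. At least $n/2$ of the $m'_i$ have $k_i\le2\ell$, and these lie in a finite-dimensional space that does not depend on $n$. But the product is alternating in the $m'_i$, because
\[
pmp'm'+pm'p'm=p\{mp'm'\}\in\cc=0\qquad (p,p'\in P_0).
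\]
So $\Lambda^n=0$ for large $n$. If $P_0M=0$, take $\mathfrak d=PM_0$ and argue in the same way with the factors from $P$.

\smallskip
{\em Case $\cc\ne0$.} Take $\mathfrak d=\cc$. For $p\in P_0$, $d\in M_0$, $w\in P$ and $m\in M$,
\[
pd\,wm=\{pdw\}m-(wd)(pm)\in\mathcal A .
\]
Thus $\cc\HH\subseteq\mathcal A$. Since also $\mathcal A\HH\subseteq\HH\mathcal A+\mathcal A$, induction on $n$ gives
\begin{equation}\label{absorb.eq}
\cc^n\HH^s\subseteq\mathcal A\qquad\text{for } 0\le s\le n,\ n\geq1 .
\end{equation}
Moving the $W_j$ to the right, we see that $\Lambda^n$ is a sum of elements of $\cc^nW$, where $W$ runs over the products of at most $n\ell$ operators $a^+b^-$ with $a,b\in Z$.

We now shorten $W$. Consider words $w_1m_1\cdots w_sm_s$ whose letters are Jordan monomials in the $a^\pm$, $a\in Z$, and whose total degree is at most $2n\ell$. As $wmw'+w'mw=\{wmw'\}$, such a word is alternating in $w_1,\dots,w_s$ modulo words with smaller $s$ and the same total degree. So $W$ is a linear combination of words in which the $w_i$ are pairwise distinct. Let $C$ be the number of monomials of degree at most $4\ell$. A word with distinct $w_i$ has $s\le C+n/2$. For $n\geq2C$ it follows from \eqref{absorb.eq} that $\Lambda^n\in\mathcal A$.
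\end{proof}

\begin{lem}\label{prime.lem}
Let $m\in M$ be non-zero.
\begin{itemize}
\item[i)] There is $w\in P$ with $mwmwm\neq0$. The same holds with $P$ and $M$ interchanged.
\item[ii)] If $m'\in M$ and $mPm'=0$, then $m'=0$.
\end{itemize}
\end{lem}
\begin{proof}
i) If $mwmwm=0$ for all $w$, then $mwmpm=-mpmwm$ for all $w,p\in P$. Hence
\[
(mwm)p(mwm)=-mp(mwmwm)=0 .
\]
Proposition~\ref{nondeg.prop} gives $mwm=0$ for all $w$, and then $m=0$.

ii) We first check that the pair is prime. Suppose that $(P_1,M_1)$ and $(P_2,M_2)$ are non-zero ideals with zero intersection. By i), all four spaces are non-zero, and so is the span $P'$ of the elements $pdp$ with $p\in P_1$, $d\in M_1$. The space $P'$ is stable under commutation with $[P,M]$. The identity $wmp'=\{wmp'\}-p'mw$ then shows that $P'\kk$ is $\HH$-stable, so $P'\kk=V$. For $d'\in M_2$ both $pd'p$ and $\{d'pd\}$ lie in the intersection of the two ideals. Therefore $d'pdp=-dpd'p=0$. Thus $d'V=0$ and $M_2=0$, a contradiction.

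Now let $mPm'=0$. For $w,p\in P$, the element $\{mwm'\}=m'wm$ of $M$ satisfies $(m'wm)p(m'wm)=0$. So it vanishes, and $m'=0$ by (C).
\end{proof}

The next lemma is the form in which these facts will be used. Its proof depends on the identity $a^-b=-b^-a$, which turns vectors into operators.

\begin{lem}\label{test.lem}
Let $m\in M$ be non-zero, and let $K$ be a vector space.
\begin{itemize}
\item[i)] If $z\in\kk$ and $(mw)^2z=0$ for all $w\in P$, then $z=0$.
\item[ii)] If $\Phi\colon P\to\Hom(K,\kk)$ is linear and $mw\,\Phi(w)=0=\Phi(wmw)$ for all $w\in P$, then $\Phi=0$.
\end{itemize}
\end{lem}
\begin{proof}
We start with two observations, valid for any non-zero $m$.

$(\alpha)$ Under the hypothesis of ii), $(mw)^2\Phi(p)=0$ for all $w,p\in P$. Indeed, linearisation gives $mq\,\Phi(p)=-mp\,\Phi(q)$, and we take $q=wmw$.

$(\beta)$ If $\psi\in\Hom(K,\kk)$ and $(mw)^2\psi=0$ for all $w$, then $m_1P\psi=0$ for some non-zero $m_1\in M$. Indeed, linearisation gives $mqmp\,\psi=-mpmq\,\psi$. For $q=wmw$ the right-hand side vanishes, so we may take $m_1=mwmwm$ with $w$ as in Lemma~\ref{prime.lem}\,i).

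To prove i), use $(\beta)$ to find $m_1\neq0$ with $m_1Pz=0$. Put $\Phi(w)=(wz)^-\in M$. Then $\Phi(wm_1w)=0$, and for $v\in V$
\[
m_1w\,\Phi(w)v=-m_1(wv^-w)z=0 .
\]
By $(\alpha)$ and $(\beta)$, for each $p\in P$ there is $m_2\ne0$ with $m_2P\,\Phi(p)=0$. Lemma~\ref{prime.lem}\,ii) gives $\Phi(p)=0$. Hence $Pz=0$, so the operator $z$ vanishes on $V$, that is, $z=0$.

Part ii) follows from $(\alpha)$ and i).
\end{proof}

\section{Invariant spaces of quadratic tensors}\label{quadratic.sec}

In this section $V$ is central simple. By the Jacobson density theorem, $B$ can then send any finite linearly independent family in $V$ to any prescribed family.

\begin{prop}\label{pair.prop}
Let $x,y\in V$ with $x\ne0$. If every element of $M$ that kills $x$ also kills $y$, then $y\in Fx$.
\end{prop}
\begin{proof}
Put $X=x^-$ and $Y=y^-$. Since $Xx=0$, we have $Xy=0$. For $T=wm$ with $w\in P$ and $m\in M$, the element $\{Xwm\}+(Tx)^-$ of $M$ sends $x$ to $[x,Tx]+[Tx,x]=0$. So it kills $y$, which means that
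\begin{equation}\label{first.eq}
XTy=YTx\qquad(T\in\HH).
\end{equation}
Taking $m=v^-$ with $v\in V$ arbitrary, we get
\begin{equation}\label{swap.eq}
XwY=YwX\qquad(w\in P).
\end{equation}
Thus occurrences of $X$ and $Y$ that are separated by single elements of $P$ may be permuted freely.

\smallskip
{\em Step 1.} Fix $d\in M$. We claim that
\[
\varphi(p,q)=XpdqY-YpdqX
\]
vanishes for all $p,q\in P$. Since $\{pdq\}\in P$, the map $\varphi$ is skew-symmetric by \eqref{swap.eq}. Its values lie in $M$, because expanding and using \eqref{swap.eq} gives
\[
\{Xp\{dqY\}\}-\{Yp\{dqX\}\}=\varphi(p,q)-\varphi(q,p)=2\varphi(p,q).
\]

Fix $p,q$ and write $\phi=\varphi(p,q)$. By \eqref{swap.eq}, $\varphi(pXp,q)=Xp\,\varphi(p,q)$ and $\varphi(q,pXp)=\varphi(q,p)\,pX$. Hence
\begin{equation}\label{e.eq}
e:=\varphi(pXp,q)=Xp\,\phi=\phi\,pX .
\end{equation}
Let $Z$ be either $X$ or $Y$, and let $w\in P$. Then $ZwX\in M$ by \eqref{swap.eq}. The same computation with $p(ZwX)p\in P$ in place of $pXp$ gives
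\begin{equation}\label{comm.eq}
ZpXw\,\phi=\phi\,wXpZ .
\end{equation}
Put $u=pdq$ and $\bar u=qdp$, so that $\phi=XuY-YuX=Y\bar uX-X\bar uY$. The element $uZ\bar u$ lies in $P$, and \eqref{swap.eq} gives
\[
0=X(uZ\bar u)Y-Y(uZ\bar u)X=\phi\,\bar uZ-Zu\,\phi ;
\]
the second equality is checked by expanding, separately for $Z=X$ and $Z=Y$. Combining this with \eqref{comm.eq}, we obtain
\begin{align*}
ew\phi=\phi\,pXw\,\phi&=Xu\,(YpXw\,\phi)-Yu\,(XpXw\,\phi)\\
&=Xu\,\phi\,wXpY-Yu\,\phi\,wXpX\\
&=\phi\,\bar u\,(XwXpY-YwXpX)=0 .
\end{align*}
So $ewe=ew\phi\,pX=0$ for all $w\in P$. As $e\in M$, Proposition~\ref{nondeg.prop} gives $e=0$. By \eqref{e.eq}, Lemma~\ref{test.lem}\,ii) applies to $X$ and the map $p\mapsto\varphi(p,q)$. The claim follows.

\smallskip
{\em Step 2.} Let
\[
G=\{(v,v')\in V\oplus V\mid XTv'=YTv\ \text{for all } T\in\HH\}.
\]
We claim that $G$ is stable under the diagonal action of $\HH$. Given $(v,v')\in G$ and $d,m\in M$, we have to show that
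\[
\psi(p,q)=Xpd\,qm\,v'-Ypd\,qm\,v
\]
vanishes for all $p,q\in P$. The map $\psi$ is skew-symmetric, since $\{pdq\}m\in\HH$. Using $Xqmv'=Yqmv$ and Step~1, we find
\[
\psi(p,qXq)=Xpdq\,Yqmv-Ypdq\,Xqmv=\varphi(p,q)\,qmv=0 .
\]
By skew-symmetry $\psi(pXp,q)=0$. Also $\psi(pXp,q)=Xp\,\psi(p,q)$ by \eqref{swap.eq}. Lemma~\ref{test.lem}\,ii) gives $\psi=0$.

\smallskip
By \eqref{first.eq}, $(x,y)\in G$. If $x$ and $y$ were linearly independent, density would give $G=V\oplus V$. Then $X\HH V=XV=0$, which is impossible.
\end{proof}

We identify $\Sym^2(V)$ with the space of symmetric tensors in $V\otimes V$, and write $\widehat T=T\otimes1+1\otimes T$ also for operators $T$ on $\g$.

\begin{lem}\label{upgrade.lem}
An invariant subspace $N$ of $\Sym^2(V)$ is stable under $\widehat T$ and $T\otimes T$ for every $T=wm$ with $w\in P$, $m\in M$.
\end{lem}
\begin{proof}
Let $\widetilde N$ be the $\g$-submodule of $\g\otimes\g$ generated by $N$. Since $N$ is $\kk$-stable, the Poincar\'e--Birkhoff--Witt Theorem for $\g$ shows that $\widetilde N$ is spanned by the elements $(\widehat{\ad a})^nt$ with $a\in V$, $t\in N$ and $n\geq0$.

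For odd $n$ such an element lies in $V\otimes\kk+\kk\otimes V$. For even $n$ it lies in $V\otimes V+\kk\otimes\kk$, and its component in $V\otimes V$ is obtained from $t$ by applying a symmetric polynomial in $E_a\otimes1$ and $1\otimes E_a$. This is a polynomial in $\widehat{E_a}$ and $\widehat{E_a^2}$, so the component belongs to $N$.

It follows that $\widetilde N$ is graded by the number of tensor factors from $\kk$, and that its component in $V\otimes V$ is $N$. Hence $\widetilde N$ is stable under $\widehat{a^+}$ and $\widehat{a^-}$ separately. The operators $z$ for which $\widehat z$ preserves $\widetilde N$ form a Lie algebra, so they include all of $P$ and $M$. For $t\in N$ we have $\widehat w\,\widehat m\,t=\widehat Tt$ and $\widehat w^{\,2}\widehat m^{\,2}t=4(T\otimes T)t$.
\end{proof}

The next proof is a minimal-rank argument in the spirit of Martindale's lemma for prime rings \cite{Mar}.

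\begin{prop}\label{rankone.prop}
Every non-zero invariant subspace $N$ of $\Sym^2(V)$ contains $x\otimes x$ for some $x\ne0$.
\end{prop}
\begin{proof}
Take a non-zero $t\in N$ of minimal rank $r$ and diagonalise it. Then $t=\alpha\,x\otimes x+t_0$, where $\alpha\neq0$ and $t_0$ is a nondegenerate form on the dual of an $(r-1)$-dimensional subspace $W_0\subset V$ with $x\notin W_0$.

Let $m\in M$ be non-zero with $mx=0$, and let $T=wm$ with $w\in P$. The tensor $(T\otimes T)t=(T\otimes T)t_0$ lies in $N$ and has rank less than $r$, so it is zero. This says that the functionals $\xi\circ T|_{W_0}$, $\xi\in V^*$, form a totally isotropic subspace for $t_0$. Therefore $2\dim TW_0\le r-1$.

Consequently $\widehat Tt=\widehat Tt_0\in N$ also has rank less than $r$ and vanishes. Applying $T\otimes1$ we get $(T^2\otimes1)t_0=0$, that is, $T^2W_0=0$. So for $y\in W_0$ we have $(mw)^2my=0$ for all $w\in P$, and $my=0$ by Lemma~\ref{test.lem}\,i). Proposition~\ref{pair.prop} gives $W_0\subseteq Fx$, whence $W_0=0$.
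\end{proof}

\section{Nonexistence of ideals}\label{ideals.sec}

One more lemma is needed in order to pass from degree two to an arbitrary degree. Its last paragraph follows the proof that finitely many extremal elements generate a finite-dimensional Lie algebra; see \cite{CSUW}.

\begin{lem}\label{locfin.lem}
Let $V$ be a simple L.t.s.\ over an algebraically closed field. Suppose that $\OO\subseteq V$ contains a non-zero element and is stable under $a^+b^-$ and $1+a^+b^-$ for all $a,b\in V$. If $E_x$ has finite rank for every $x\in\OO$, then every finite subset of $V$ lies in a finite-dimensional subsystem.
\end{lem}
\begin{proof}
The set $\OO$ spans $V$, since its span is $B$-stable. Let $0\ne x\in\OO$ and $X=\ad x$. Then $X^3$ has finite rank on $\g$.

Suppose that $X$ is not nilpotent. In its Fitting decomposition $\g=\g_0\oplus\g_1$, the space $\g_1$ is non-zero and finite-dimensional, and $[\g_0,\g_1]\subseteq\g_1$. So $\g_1+[\g_1,\g_1]$ is a non-zero graded ideal, and $\g$ is finite-dimensional. We may therefore assume that all the elements of $\OO$ are ad-nilpotent.

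Let $X^k\ne0=X^{k+1}$; by (B), $k\ge2$. Call a subspace $\bb\subseteq\g$ an {\em inner ideal} if $[\bb,[\bb,\g]]\subseteq\bb$. We recall why $X^k\g$ is one. Regard each Jordan block of $X$ as an irreducible $sl_2$-module in which $X$ raises the weight by $2$. The span of the vectors of weight at least $i$ is
\[
\g_{\ge i}=\sum_{j-l\ge i}X^j\g\cap\ker X^{l+1}.
\]
By this formula, such filtrations are preserved by all linear maps that commute with the nilpotent operators. Applying this to the bracket $\g\otimes\g\to\g$ gives $[\g_{\ge i},\g_{\ge j}]\subseteq\g_{\ge i+j}$. Now use $\g=\g_{\geq-k}$ and $X^k\g=\g_{\ge k}$.

We claim that $k\ge3$ for some $x\in\OO$. Suppose not, and choose $0\neq x\in\OO$ with $E_x$ of minimal rank. Take $0\ne u\in E_xV$. Then $u\in\OO$, since $E_xc=-x^+c^-x$. As $X^2\g$ is an inner ideal, $E_uV\subseteq E_xV$, and equality holds by minimality. So $[u,[u,f]]=-2u$ for some $f\in V$. Put $h=[u,f]\neq0$ and $u_1=E_fu=[h,f]$. Then $[h,u]=2u$ and $[u,u_1]=-2h$, which gives
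\[
(\ad(u+\eps u_1))^3u_1=16\,\eps h+O(\eps^2).
\]
Since $u+\eps u_1=(1+\eps f^+f^-)u\in\OO$ for all $\eps\in F$, this is a contradiction.

Thus $\g$ has a non-zero finite-dimensional inner ideal $X^k\g$. The sum of all finite-dimensional inner ideals is stable under every automorphism of $\g$. These include the grading automorphism and $\exp(\eps\ad x)$ for $x\in\OO$. So this sum is a non-zero graded ideal, and it equals $\g$.

It remains to show that finitely many finite-dimensional inner ideals $\bb_i$ generate a finite-dimensional Lie algebra. Filter this algebra by the length of the brackets in elements of the $\bb_i$. In the associated graded algebra the elements of each $\bb_i$ become sandwiches. By (A) the graded algebra is nilpotent, hence finite-dimensional.
\end{proof}

\begin{prop}\label{key.prop}
Let $V$ be a central simple L.t.s., $n\ge2$, and $N$ an invariant subspace of $\Sym^n(V)$. If $\widehat{Q_a}N=0$ for all $a\in V$, then $N=0$.
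\end{prop}
\begin{proof}
The hypotheses survive an extension of scalars, so we assume that $F$ is algebraically closed. Suppose that $N\neq0$.

For $\xi\in V^*$ let $\partial_\xi$ be the corresponding derivation of $\Sym(V)$ of degree $-1$. Let $N_2\subseteq\Sym^2(V)$ be spanned by the elements $\partial_\xi^{\,n-2}r$ with $r\in N$ and $\xi\in V^*$. By linearisation it contains all the derivatives of order $n-2$ of the elements of $N$. So $N_2\neq0$, and it is invariant because $\partial_\xi\widehat T=\widehat T\partial_\xi+\partial_{\xi\circ T}$.

Define a linear map $\Omega\colon\Sym^2(V)\to\Endo(V)$ by $\Omega(x\otimes x)=E_x$. Let $r\in N$, choose a finite-dimensional $W\subseteq V$ with $r\in\Sym^n(W)$, and put $t_\xi=\partial_\xi^{\,n-2}r$. Regard $\widehat{Q_a}r$ as a polynomial function on $V^*$. By \eqref{Q.eq}, its value at $\xi$ is a fixed non-zero multiple of $\xi(\Omega(t_\xi)a)$. Hence
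\[
\xi(\Omega(t_\xi)a)=0\qquad\text{for all }\xi\in V^*,\ a\in V .
\]
The tensor $t_\xi$ does not change when a functional vanishing on $W$ is added to $\xi$. It follows that $\Omega(t_\xi)V\subseteq W$. Thus $\Omega(N_2)$ consists of operators of finite rank.

By Lemma~\ref{upgrade.lem} and Proposition~\ref{rankone.prop}, the set $\OO=\{x\in V\mid x\otimes x\in N_2\}$ satisfies the hypotheses of Lemma~\ref{locfin.lem}. So every finite subset of $V$ lies in a finite-dimensional subsystem.

Now take $0\neq r\in N\cap\Sym^n(W)$ and a basis $x_1,\dots,x_k$ of $W$. By (B) there is $a\in V$ with $[a,x_1,x_1]\neq0$. By density there are $u_0,\dots,u_k\in B$ with
\[
u_0[a,x_1,x_1]=x_1,\qquad u_ix_j=\delta_{ij}x_1\quad(1\le i,j\le k).
\]
Let $V_1$ be a finite-dimensional subsystem that contains $W$, $a$ and all the elements of $V$ used to write the $u_i$.

If an ideal $K$ of $V_1$ contains $x_1$, then so does the ideal $[V_1,K,K]$, by the first equality. So $x_1$ is not in the solvable radical of $V_1$. By \cite{Lis}, $V_1$ has a simple quotient $S$ in which $x_1$ has non-zero image. By the remaining equalities, $W$ embeds in $S$.

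The image of $N\cap\Sym^n(V_1)$ in $\Sym^n(S)$ is therefore non-zero. It is stable under the derivations induced by the maps $c\mapsto[c,a,b]$ of $S$, so by (D) it is all of $\Sym^n(S)$. It is also killed by every $\widehat{Q_b}$ with $b\in S$. By \eqref{Q.eq}, $[b,x,x]=0$ for all $b,x\in S$, which contradicts (B).
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{main.thm}]
Let $V$ be central and let $I$ be a proper right ideal of $U(V)$. Let $N\subseteq\Sym^n(V)$ be the lowest non-zero homogeneous component of $\Gr I$; then $n\geq1$. Since $V=[V,V,V]$, Lemma~\ref{gr.lem} shows that $N$ is invariant and that it is killed by all the $\widehat{Q_a}$, which lower the degree. By Proposition~\ref{key.prop}, $n=1$.

So $N$ is a non-zero ideal of $V$, that is, $N=V$. The last assertion of Lemma~\ref{gr.lem} gives $V=[V,V,V]\subseteq I$. The right ideal generated by $V$ lies in the augmentation ideal and has leading terms spanning $\Sym^j(V)$ for every $j\geq1$, so the two coincide. Hence $I$ is the augmentation ideal. This shows that i) implies iii), and iii) clearly implies ii).

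Suppose now that the centroid $\Gamma$ contains some $\gamma\notin F$. Let $U_\Gamma(V)$ be the enveloping algebra of $V$ over $\Gamma$, and let $I$ be the kernel of the natural homomorphism $U(V)\to U_\Gamma(V)$. Then $I\cap V=0$. Since the bracket is non-zero, there are $a,b\in V$ that are linearly independent over $\Gamma$. The elements $a,\gamma a,b,\gamma b$ are then linearly independent over $F$, so $(\gamma a)b-a(\gamma b)$ is a non-zero element of $I$. Thus $I$ is a proper ideal different from the augmentation ideal, and ii) implies i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pbw.thm}]
Let $I$ be the kernel of $U(V)\to A$. Let $J$ be the $\Gamma$-span of the image of $\Gr I$ in the symmetric algebra of $S$ over $\Gamma$. A linear relation in $A$ between the monomials of the statement would have a leading term with non-zero image in $J$. So it is enough to show that $J=0$.

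The L.t.s.\ $S$ is central simple over $\Gamma$, and $[V,V,V]$ maps onto $S$. By Lemma~\ref{gr.lem}, the graded space $J$ is invariant and stable under all the $\widehat{Q_b}$ with $b\in S$. If $J\neq0$, Proposition~\ref{key.prop} shows that its lowest component has degree $0$ or $1$. Degree $0$ is impossible, since $1\notin I$. In degree $1$ we would obtain an element $v\in V$ that is a scalar in $A$ and has non-zero image in $S$. But then $[v,V,V]=0$, which contradicts the simplicity of $S$.
\end{proof}

\end{document}
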